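\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\F}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Conformal classes of Lorentzian tori\\ without conjugate points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which conformal classes of time-orientable Lorentzian tori contain a metric without conjugate points. Apart from the flat classes, they are exactly those whose closed lightlike geodesics belong alternately to the two lightlike foliations and are hyperbolic with a common multiplier. These classes depend on arbitrary functions and in general have no conformal vector field. We also show that every germ of Lorentzian surface occurs in a torus without conjugate points.
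\end{abstract}

\section{Introduction}

Two points of a geodesic are said to be conjugate if a non zero Jacobi field vanishes at both of them. On the $2$-torus $\T$, the Riemannian metrics having no such pair of points are described by a classical theorem.

\begin{theo}[E.~Hopf \cite{Hopf}]
A Riemannian metric on $\T$ without conjugate points is flat.
\end{theo}

By uniformization, each Riemannian conformal class on $\T$ thus contains a metric without conjugate points, unique up to scale. A Lorentzian metric without conjugate points that is globally conformal to a flat one is again flat, by a result of Palomo and Romero \cite{PR}. Most Lorentzian conformal classes, however, contain no flat metric, and Bavard and Mounoud discovered the following.

\begin{theo}[\cite{BM1}]\label{theo_CP}
The Clifton--Pohl torus, the quotient of $\big(\R^2\smallsetminus\{0\},\frac{dxdy}{x^2+y^2}\big)$ by a homothety, has no conjugate points.
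\end{theo}

Mounoud \cite{M1} deformed this example projectively into a two parameter family, and Mehidi \cite{Meh} found infinitely many others. All of them have a Killing field. Obstructions are also known when there is a Killing field: the torus must resemble a Clifton--Pohl torus \cite{BM2}, and the lightlike orbits of the field, when incomplete, must satisfy a numerical relation \cite{Meh}. Mehidi asks whether there is an example without Killing field. Mounoud \cite{M2} describes the conformal classes of the tori with a Killing field that satisfy Mehidi's condition, and leaves open whether each of them contains a metric without conjugate points.

We solve the existence problem in every time-orientable conformal class, with no assumption of symmetry. All metrics are smooth. A time-orientable Lorentzian torus has two orientable lightlike foliations, which depend only on the conformal class. The \emph{multiplier} of a closed leaf is the derivative of its holonomy, the leaf being travelled in a direction for which this number lies in $]0,1]$. The leaf is \emph{hyperbolic} if its multiplier is not $1$.

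\begin{defi}
A time-orientable Lorentzian metric on $\T$ is \emph{alternating} if both lightlike foliations have closed leaves, these leaves are finite in number, disjoint and hyperbolic, and any two consecutive ones belong to different foliations. It is \emph{balanced} if, moreover, they all have the same multiplier.
\end{defi}

\begin{theo}\label{theo_main}
Let $g$ be a time-orientable Lorentzian metric on $\T$.
\begin{enumerate}
\item If $g$ is balanced, then there is a function $\varphi$ such that $e^{\varphi}g$ has no conjugate points.
\item If $g$ has no conjugate points, then it is balanced or flat.
\end{enumerate}
\end{theo}

A balanced class with $4k$ closed leaves is built from $4k$ arbitrary diffeomorphisms of the circle, and in general it has no conformal vector field, see Remark \ref{rem_moduli}. The first assertion, proved in section \ref{sec_exist}, therefore answers Mehidi's question and, for time-orientable tori, Mounoud's. The second one, proved in section \ref{sec_obst}, extends the obstructions of \cite{BM2,Meh,PR} to arbitrary metrics. It applies to a finite cover of any compact Lorentzian surface. We do not treat existence on Klein bottles or on tori that are not time-orientable.

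These strong global restrictions have no local counterpart, as we show in section \ref{sec_germs}. A similar flexibility is known for Finsler tori \cite{Chen}.

\begin{theo}\label{theo_germs}
Every point of every Lorentzian surface has a neighborhood isometric to an open subset of a Lorentzian torus without conjugate points. Furthermore, there are real analytic Lorentzian tori without conjugate points in which no open set carries a non zero Killing field.
\end{theo}

\section{Metrics without conjugate points given by one-forms}

\subsection{A Riccati inequality}

Let $g$ be a Lorentzian metric on a surface and $K$ its curvature. To a $1$-form $\eta$ we associate the quadratic form
$$B_\eta(v)=(\nabla_v\eta)(v)+\eta(v)^2+K\,g(v,v).$$

\begin{lem}\label{lem_sturm}
If $B_\eta\le0$ for some $\eta$, then $g$ has no conjugate points.
\end{lem}

\begin{proof}
Lightlike geodesics of a surface never have conjugate points. Along any other geodesic $\gamma$, the normal Jacobi equation is $y''+Kg(\dot\gamma,\dot\gamma)y=0$. The positive function $y_0=\exp\int\eta(\dot\gamma)$ satisfies $y_0''+Kg(\dot\gamma,\dot\gamma)y_0=B_\eta(\dot\gamma)y_0\le0$. By Sturm's comparison theorem, no non zero solution vanishes twice.
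\end{proof}

\begin{lem}\label{lem_formule}
Let $W(t)>0$ and $w(t,\theta)$ be smooth functions, and let
\begin{equation}\label{eq_metric}
g=\pm W^{-2}(dt^2-e^{2w}d\theta^2),\qquad \eta=-d\log(e^\theta W)+w_t\,dt-w_\theta\,d\theta .
\end{equation}
Then $B_\eta=b\,d\theta^2$, where
\begin{equation}\label{eq_b}
b=e^{2w}\Big(w_{tt}+\frac{W'}{W}w_t-\frac{W''}{W}\Big)-w_{\theta\theta}+(1+w_\theta)(1+2w_\theta).
\end{equation}
\end{lem}

\begin{proof}
Neither $\nabla$ nor $Kg$ depends on the sign of $g$. Setting $dr=dt/W$ and $l=w-\log W$, we may thus take $g=dr^2-e^{2l}d\theta^2$ and $\eta=l_r\,dr-(1+l_\theta)\,d\theta$. We have $K=-l_{rr}-l_r^2$, and the non zero Christoffel symbols are $\Gamma^r_{\theta\theta}=e^{2l}l_r$, $\Gamma^\theta_{r\theta}=l_r$ and $\Gamma^\theta_{\theta\theta}=l_\theta$. The components of $B_\eta$ are
\begin{align*}
B_{rr}&=l_{rr}+l_r^2+K=0,\\
B_{r\theta}&=\tfrac12(l_{r\theta}-l_{r\theta})+l_r(1+l_\theta)-l_r(1+l_\theta)=0,\\
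B_{\theta\theta}&=-l_{\theta\theta}-e^{2l}l_r^2+l_\theta(1+l_\theta)+(1+l_\theta)^2+e^{2l}(l_{rr}+l_r^2).
\end{align*}
Since $\partial_r=W\partial_t$, the last line is \eqref{eq_b}.
\end{proof}

On each open quadrant of $\R^2$ we use the coordinates $(t,\theta)$ given by
\begin{equation}\label{eq_coord}
|x|=e^{\theta-t},\qquad |y|=e^{\theta+t}.
\end{equation}
If $\rho=e^\theta W(t)$, then the metric $dxdy/\rho^2$ has the form \eqref{eq_metric} with $w=0$, the sign being that of $-xy$. In this case
\begin{equation}\label{eq_homog}
\eta=-d\log\rho,\qquad b=1-W''/W.
\end{equation}

\subsection{Deformations of the Clifton--Pohl torus, proof of Theorem \ref{theo_germs}}\label{sec_germs}

Let $f=2xy/(x^2+y^2)$. For the Clifton--Pohl metric we have $W^2=2\cosh2t$ and $|f|=1/\cosh 2t$, hence $W'/W=\tanh 2t$ and $W''/W=1+f^2$. Thus $b=-f^2$, which already gives Theorem \ref{theo_CP}.

\begin{prop}\label{prop_deform}
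If $\psi$ is a smooth function on the Clifton--Pohl torus with small enough $C^2$ norm, then
$$g_\psi=\tfrac12 f\,\big(e^{2f^2\psi}d\theta^2-dt^2\big)$$
extends to a Lorentzian metric without conjugate points on the torus. It is analytic if $\psi$ is.
\end{prop}

\begin{proof}
Here $w=f^2\psi$, and $g_0$ is the Clifton--Pohl metric. The fields $\partial_\theta=x\partial_x+y\partial_y$ and $\partial_t=y\partial_y-x\partial_x$, the function $\tanh 2t$, and the forms $fdt$ and $fd\theta$ are analytic on the whole torus. Moreover $f_\theta=0$ and $f_t=-2f\tanh 2t$. Hence $g_\psi-g_0$ and $\eta$ extend across $\{f=0\}$, where $g_\psi=g_0$. It also follows that $w$ and its derivatives of order at most two in $(t,\theta)$ are $O(\|\psi\|_{C^2})f^2$. By \eqref{eq_b}, $b=-f^2(1+O(\|\psi\|_{C^2}))\le0$. So $B_\eta\le 0$ everywhere by continuity, and Lemma \ref{lem_sturm} applies.
\end{proof}

The curvature $K_0$ of $g_0$ is a non zero multiple of $f$. Fix $t_0\ne0$ and choose a small $\psi$ such that $w=\delta(t-t_0)^3\theta$ near the point $(t_0,0)$ of some quadrant, with $\delta\neq0$. Up to terms of order three, the curvature of $g_\psi$ there is $K=K_0(t)+c\,(t-t_0)\theta$, with $c\ne0$ and $K_0'(t_0)\ne0$. Therefore $K$ and $g_\psi(\nabla K,\nabla K)$ have independent differentials at this point. This persists if $\psi$ is replaced by a $C^4$-close analytic function, and the differentials are then independent on a dense open set. A local Killing field annihilates both functions, so it vanishes. This proves the second assertion of Theorem \ref{theo_germs}.

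Now take a point of any Lorentzian surface and a timelike curve through it, parametrized by $\theta$. The geodesics perpendicular to the curve give coordinates $(t,\theta)$, centered at the point, in which the metric is $W^{-2}(dt^2-e^{2w}d\theta^2)$ with $W^2=2\cosh2t$. By choosing the geodesic curvature of the curve, we get $w_t(0)=0$. By choosing its parametrization, we get $w(0)=w_\theta(0)=0$ and we make $w_{\theta\theta}(0)$ so large that the function $b=b[w]$ of \eqref{eq_b} is negative at $0$.

We conclude with a logarithmic cutoff, as in \cite{BH}. Write $z=(t,\theta)$ and $\chi(z)=\chi_0(\log|z|/\log\delta)$, where $\chi_0:\R\to[0,1]$ is smooth, vanishes on $]-\infty,1]$ and equals $1$ on $[2,\infty[$. As $\delta\to0$, both $|z||d\chi|$ and $|z|^2|d^2\chi|$ tend uniformly to $0$. Since $w=O(|z|^2)$ and \eqref{eq_b} is affine in the second derivatives of $w$, we have on $\{|z|\le\delta\}$
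$$b[\chi w]=\chi\, b[w](0)+(1-\chi)\,b[0](0)+o(1)<0 .$$
We use $\chi w$ in \eqref{eq_metric} to modify the Clifton--Pohl metric and its form $\eta$ in a small disc of $\{xy<0\}$. The resulting torus contains the given germ and satisfies $B_\eta\le0$. \qed

\section{Conformal classes}

From now on $g$ is a time-orientable Lorentzian metric on $\T$. Its lightlike foliations $\F$ and $\F'$, which play symmetric roles, are generated by vector fields $E$ and $E'$ with $g(E,E')=1$. We refer to \cite{HH} for the classical theory of foliations of the torus and of the annulus.

\subsection{Lightlike coordinates}

Let $\ell$ be a closed leaf of $\F$. It is not contractible, and we lift it to the cylinder $Z$ that covers $\T$ with fundamental group $\pi_1(\ell)$. The field $E'$ crosses $\ell$ always in the same direction, so each leaf of $\F'$ in $Z$ meets $\ell$ at most once, and the closed ones do not meet it. Let $U$ be the union of the leaves of $\F'$ that meet $\ell$.

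\begin{lem}\label{lem_plan}
If $\F'$ has no closed leaf in $Z$, then $U=Z$. Otherwise $U$ is the open annulus between two consecutive closed leaves of $\F'$. In both cases the universal cover of $U$ has global coordinates $(u,v)\in\R^2$ in which $g=\pm\Omega\,dudv$ with $\Omega>0$, the leaves of $\F$ are horizontal, and the deck group is generated by
\begin{equation}\label{eq_sigma}
\sigma(u,v)=(u+1,h(v)),
\end{equation}
where $h$ is an increasing diffeomorphism of $\R$. The fixed points of $h$ correspond to the closed leaves of $\F$ in $U$, and $h^{\pm1}$ is their holonomy.
\end{lem}

\begin{proof}
In the first case no half leaf of $\F'$ is relatively compact, by the Poincar\'e--Bendixson theorem. As all the deck translates of $\ell$ are crossed in the same direction, each leaf of $\F'$ crosses all of them.

In the second case $\F'$ has closed leaves on both sides of $\ell$. A leaf through $\ell$ therefore spirals from a closed leaf $\ell'$ to a closed leaf $\ell''$, and no closed leaf of $\F'$ lies between them. On the sides facing $\ell$, the leaf $\ell'$ is repelling and $\ell''$ is attracting. Hence all the leaves between them go from $\ell'$ to $\ell''$ and cross $\ell$.

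The flow of $E'$ identifies $U$ with $\ell\times\R$. Let $u:U\to\ell\simeq\R/\Z$ be the projection. Its lift is strictly monotone along each half leaf of $\F|_U$, and we claim that it is unbounded. This is clear if the half leaf is relatively compact in $U$, as always happens when $U=Z$. If not, the half leaf reaches $\partial U$ transversally. Before doing so it crosses infinitely many times a leaf of $\F'$ that spirals to the boundary, which proves the claim. In the universal cover of $U$, each leaf of $\F$ thus meets each leaf of $\F'$ exactly once. We define $v$ by the intersection with $\{u=0\}$.
\end{proof}

When $g$ is alternating, we call \emph{bands} the components of the complement of the closed leaves, in $\T$ or in its universal cover.

\begin{lem}\label{lem_carte}
Let $g$ be alternating, and let $G$ be a band of the universal cover, bounded by leaves $\ell_0,\ell_1$ with multipliers $\lambda_0,\lambda_1$. The union of $\overline G$ and the two adjacent bands has a chart onto $\{x>0\}\cup\{y>0\}\subset\R^2$ in which $g$ is conformal to $\pm dxdy$,
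$$G=\{x>0,\,y>0\},\qquad \ell_0=\{x=0\},\qquad \ell_1=\{y=0\},$$
and a generator $\sigma$ of the stabilizer of $G$ reads $(x,y)\mapsto(\lambda_0x,\lambda_1y)$. The deck transformation $\sigma$ is the same for all bands.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem_plan} to $\ell_1$. The map $h$ has a single fixed point, which is hyperbolic. By Sternberg's theorem \cite{St} it is smoothly conjugate to a linear map near that point, and hence on $\R$. This gives a first integral $y$, with image $\R$, of the foliation containing $\ell_1$ on the union of $\ell_1$ and its two adjacent bands. We take it positive on $G$. In the same way $\ell_0$ gives a function $x$. By Lemma \ref{lem_plan}, $x$ extends across $\ell_1$ along its level leaves, $y$ extends across $\ell_0$, and $(x,y)$ is a chart with the stated image.

Choose $\sigma$ so that it multiplies $x$ by $\lambda_0$. If it multiplied $y$ by $\lambda_1^{-1}$, then $\sigma^k$ would send $(1,\lambda_1^k)$ to $(\lambda_0^k,1)$, and the deck group would not act properly. Finally, adjacent bands have a common boundary leaf, so they give the same $\sigma$.
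\end{proof}

\subsection{Balanced tori, proof of Theorem \ref{theo_main}(1)}\label{sec_exist}

Let $g$ be balanced, with multiplier $e^{-\tau}$. In the charts of Lemma \ref{lem_carte}, $\sigma$ is a homothety. The changes of chart, which are analogous to Mather's invariant for diffeomorphisms of an interval, can be arbitrary. We will absorb them in the function $w$ of \eqref{eq_metric}, and then choose $W$ to make $b$ non positive.

Let $\mathcal C=\R\times\R/\tau\Z$, with coordinates $(t,\theta)$. Let $T_c$ be the translation of $\R$ by $c$, and $\mathcal D$ the group of smooth diffeomorphisms of $\R$ commuting with $T_\tau$. For $w\in C_c^\infty(\mathcal C)$, the lightlike curves of $dt^2-e^{2w}d\theta^2$ are the solutions of $d\theta/dt=\pm e^{-w}$. Along the lift of such a curve, $\theta\mp t$ is constant near $t=-\infty$ and near $t=+\infty$. We denote by $H^\pm_w\in\mathcal D$ the map sending the first constant to the second.

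\begin{lem}\label{lem_controle}
Every element of $\mathcal D\times\mathcal D$ is of the form $(T_c\circ H_w^+,\,T_c\circ H^-_w)$.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of these pairs. Translating $w$ in $\theta$ conjugates $H_w^+$ and $H_w^-$ by the same translation, and translating it in $t$ by a multiple of $\tau$ does not change them. By placing supports one after the other, we see that $\mathcal S$ is a semigroup. The functions $w$ independent of $\theta$ give all the pairs $(T_c,T_{-c})$, so $\mathcal S$ contains all pairs of translations. As the group $\mathcal D\times\mathcal D$ is connected, it suffices to show that $\mathcal S$ contains a neighborhood of the identity.

Fix a smooth function $\chi$, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, such that $\sum_{k\in\Z}\chi'(t+k\tau/2)$ is constant. For instance, let $\chi'$ be a mollification of the normalized indicator function of $[0,\tau/2]$. Let $a$ be a $\tau$-periodic function with small $C^1$ norm, and let $a_0$ be $a$ minus its mean value. Define $\alpha(t,\theta)$ and $w$ by
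$$\theta=\alpha+t+\chi(t)a_0(\alpha),\qquad e^{-w}=1+\chi'(t)a_0(\alpha).$$
The level curves of $\alpha$ solve $d\theta/dt=e^{-w}$, so $H_w^+=\id+a_0$. The other lightlike curves solve
\begin{equation}\label{eq_ode}
\frac{dt}{d\alpha}=-\frac{1+\chi(t)a_0'(\alpha)}{2\,(1+\chi'(t)a_0(\alpha))}.
\end{equation}
For $\beta$ in a bounded interval and $R$ a large constant, we have $H_w^-(\beta)=2t(-R)-R+a_0(-R)$, where $t(\alpha)$ is the solution with $t(R)=(\beta-R)/2$.

The point is that this makes sense when $a$ is only $C^1$, and that the right-hand side of \eqref{eq_ode} is still smooth in the unknown $t$. The implicit function theorem, applied in $C^0([-R,R])$ to the integral form of \eqref{eq_ode}, shows that $H_w^-(\beta)$ is a $C^\infty$ function of $(a,\beta)\in C^1\times\R$. Consequently
$$Q(a)=(H_w^-)^{-1}-\id$$
defines a smooth map from a neighborhood of $0$ in $C^1(\R/\tau\Z)$ to $C^k(\R/\tau\Z)$, for every $k$. We have $Q(0)=0$. Along the curves \eqref{eq_ode}, $\frac d{dt}(\theta+t)=-\chi'(t)a_0(\alpha)$, so our choice of $\chi$ gives
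$$(d_0Q\cdot a)(\beta)=\int\chi'(t)\,a_0(\beta-2t)\,dt=0 .$$

After composing with a pair of translations, we find that $\mathcal S$ contains $(\id+a,(\id+Q(a))^{-1})$ for all smooth $a$ with small $C^1$ norm. By symmetry it contains the pairs $((\id+\tilde Q(\tilde a))^{-1},\id+\tilde a)$, for a map $\tilde Q$ with the same properties. The second pair composed with the first is equal to $(\Phi^+,\Phi^-)$ if and only if
$$a=(\id+\tilde Q(\tilde a))\circ\Phi^+-\id,\qquad \tilde a=\Phi^-\circ(\id+Q(a))-\id .$$
The Lipschitz constants of $Q$ and $\tilde Q$ are arbitrarily small near $0$. If $\Phi^\pm\in\mathcal D$ are $C^2$-close to the identity, the right-hand sides therefore define a contraction of a small closed ball of $C^1\times C^1$. Its fixed point is smooth, because $Q$ and $\tilde Q$ take their values in smooth functions.
\end{proof}

The closed orbits of $E$ are alternately attracting and repelling, so their number $n$ is even. In particular $n\ge2$. There are $2n$ bands in $\T$. On a given band, the coordinates $\log|x|,\log|y|$ from two charts differ, up to order, by elements of $\mathcal D$, which are increasing. It follows that the sign $\pm$ in Lemma \ref{lem_carte} changes from one band to the next. We list the bands in cyclic order as
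$$P_0,\ N_1,\ P_1,\ \dots,\ P_{n-1},\ N_n,\ P_n=P_0,$$
the $P_j$ being those with sign $+$. For each $P_j$ we fix a chart in which the preceding band is $\{x<0\}$ and the following band is $\{y<0\}$.

By \eqref{eq_coord}, the band $N_j$ has two conformal identifications with $(\mathcal C,dt^2-d\theta^2)$. In the one coming from $P_{j-1}$, the boundary with $P_{j-1}$ is at $t=-\infty$. In the one coming from $P_j$, the boundary with $P_j$ is at $t=+\infty$. The change from the first to the second is
$$\theta-t\mapsto\Phi_j^+(\theta-t),\qquad\theta+t\mapsto\Phi_j^-(\theta+t),\qquad\text{with }\Phi_j^\pm\in\mathcal D.$$
Let $w_j$ be given by Lemma \ref{lem_controle} for this pair. Extending the first identification from $t=-\infty$ along lightlike curves, we get a conformal identification of $N_j$ with $(\mathcal C,dt^2-e^{2w_j}d\theta^2)$. Near $t=+\infty$ it agrees with the second one, up to a translation in $\theta$. We use these coordinates on $N_j$.

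Let $I_j$ be a compact interval such that $w_j=0$ for $t\notin I_j$. Translating the $w_j$ by multiples of $\tau$, we may assume that there are numbers $t_j$ with
$$I_1<t_1<I_2<\dots<t_{n-1}<I_n .$$
If $W$ is proportional to $e^{\pm pt}$ on $I_j$, then \eqref{eq_b} gives $b=-e^{2w_j}p^2+O(p)$ there. We fix $p>1$ so large that this is negative for all $j$. We also fix a smooth even function $\kappa\ge0$, with support close to $0$, such that $\int\kappa(t)\cosh t\,dt=1$. Convolution with $\kappa$ fixes the solutions of $W''=W$, multiplies $e^{\pm pt}$ by a constant, and preserves the inequality $W''\ge W$.

Near $\overline{P_j}$ we take the metric $dxdy/\rho_j^2$, where
$$\rho_j=e^{t_j}x+e^{-t_j}y\quad(1\le j\le n-1),\qquad \rho_0=\varepsilon\, e^\theta\,(\kappa*e^{|t|})\ \text{ on }P_0,$$
and $\varepsilon>0$ is small. The function $\rho_0$ equals $\varepsilon x$ near $\{y=0\}$ and $\varepsilon y$ near $\{x=0\}$, and we extend it by these formulas. By \eqref{eq_homog}, $b\le0$ on each $P_j$.

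To continue these metrics over $N_j$ by \eqref{eq_metric} with $w=w_j$, we need a positive function $W_j$ that coincides near $-\infty$ and $+\infty$ respectively with
$$W_j^-=\begin{cases}\varepsilon e^{-t}&j=1,\\ 2\sinh(t_{j-1}-t)&j>1,\end{cases}\qquad
W_j^+=\begin{cases}2\sinh(t-t_j)&j<n,\\ \varepsilon e^t&j=n.\end{cases}$$
Suppose $j>1$. We follow $W_j^-$ until its logarithmic derivative equals $-p$, which happens before $t_{j-1}$. We then follow the tangent exponential $ce^{-pt}$ until it meets $W_j^+$, and we follow $W_j^+$ from there on. The meeting point lies beyond $I_j$: this is automatic if $j<n$, and it holds for $j=n$ if $\varepsilon$ is small. The function obtained is positive and its only corner is convex, so it satisfies $W''\ge W$ as a distribution. Let $W_j$ be its convolution with $\kappa$. Since $n\ge2$, the case $j=1$ is treated in the same way, starting from $+\infty$.

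If the support of $\kappa$ is small enough, each $W_j$ is proportional to $e^{\pm pt}$ on $I_j$, so that $b<0$ there. Elsewhere $b=1-W_j''/W_j\le0$. Near each closed leaf, the metric and the form \eqref{eq_metric} are $dxdy/\rho^2$ and $-d\log\rho$, with the same linear function $\rho$ on both sides. We thus have on $\T$ a smooth metric conformal to $g$ and a smooth form $\eta$ with $B_\eta\le0$. Lemma \ref{lem_sturm} concludes the proof. \qed

\begin{rema}\label{rem_moduli}
Given $\tau>0$ and an even $n\geq 2$, one can glue $n$ copies of $(\{x>0\}\cup\{y>0\})/\sigma$ by arbitrary maps $\Phi_j^\pm\in\mathcal D$, and the result is a balanced class. A conformal vector field reads $a(x)\partial_x+\tilde a(y)\partial_y$ in each chart. Invariance under $\sigma$ and smoothness at $0$ force $a$ and $\tilde a$ to be linear, so the field is constant in the coordinates $\theta\mp t$. If none of the $\Phi_j^\pm$ is a translation, it must vanish.
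\end{rema}

\subsection{Tori without conjugate points, proof of Theorem \ref{theo_main}(2)}\label{sec_obst}

We first consider a metric $\pm\Omega\,dudv$ on $\R^2$ without conjugate points. For a rectangle $R=I\times J$, let $L(R)$ be the supremum of the lengths $\int(\Omega\dot u\dot v)^{1/2}$ of the curves in $R$ along which $u$ and $v$ are non decreasing. We regard these curves as causal. The function $L$ increases with $R$, and it is subadditive when $R$ is cut by horizontal or vertical lines. The plane is globally hyperbolic. Hence, for compact $R$, the number $L(R)$ depends continuously on $R$ and is the length of a geodesic from the lower left corner $p$ to the upper right corner $q$, see \cite{BEE}. We write it $d(p,q)$, and for $z\in R$ we set
$$\Delta_R(z)=d(p,z)+d(z,q).$$

\begin{lem}\label{lem_vallee}
Let $z_i=(u_i,v_i)$ be three points of a compact rectangle $R$, with $u_1\le u_2\le u_3$ and $v_1\ge v_2\ge v_3$. Then $\Delta_R(z_2)\ge\min(\Delta_R(z_1),\Delta_R(z_3))$.
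\end{lem}

\begin{proof}
Suppose not. Enlarging $R$ slightly, we may assume that the points are interior. Let $\Sigma$ be the horizontal segment of $R$ through $z_2$. The longest curves through $z_1$ and through $z_3$ meet $\Sigma$ on the left and on the right of $z_2$. So $\Delta_R|_\Sigma$ has a local maximum on each side of $z_2$. At a local maximum $z$, the maximizing geodesics from $p$ to $z$ and from $z$ to $q$ form no corner, since cutting a corner would give a longer curve meeting $\Sigma$ near $z$. We obtain two distinct timelike geodesics from $p$ to $q$.

This is impossible (compare \cite{Uh}). Parametrize by $u+v$ the geodesics from $p$ whose initial slopes lie between those of these two. As there are no conjugate points, their position is strictly monotone in the slope as long as they are all defined. They therefore stay between the two extreme geodesics, inside $R$. Since an inextendible causal geodesic leaves every compact set, they all reach the level of $q$. Strict monotonicity at that level is a contradiction.
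\end{proof}

\begin{prop}\label{prop_hyperbolique}
Suppose that the metric is invariant under \eqref{eq_sigma} and that $h$ has a fixed point. Then either $h=\id$, or this fixed point is unique and hyperbolic.
\end{prop}

\begin{proof}
Assume $h\ne\id$. We call a component of $\{h\ne\id\}$ positive or negative according to the sign of $h-\id$ on it. The reflection $u\mapsto-u$ replaces $h$ by $h^{-1}$ and exchanges the two signs. We are also free to reflect $v$. By the Cauchy--Schwarz inequality, for $v\le v'$ in a fixed compact set,
\begin{equation}\label{eq_racine}
C^{-1}\sqrt{v'-v}\le L([0,1]\times[v,v'])\le C\sqrt{v'-v}.
\end{equation}

\emph{Step 1: at a finite endpoint of a component, $h-\id$ vanishes to order at most two.} We may assume that the endpoint is $0$ and that $h>\id$ on $]0,1]$. The sequence $s_j=h^{-j}(1)$ decreases to $0$. By invariance and \eqref{eq_racine},
\begin{equation}\label{eq_petit}
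L([0,m]\times[0,1])\le\sum_{j=0}^{m-1}L([0,1]\times[0,s_j])=o(m).
\end{equation}

Let $J=[1,h(1)]$. The intervals $h^{-k}(J)$, $k\ge0$, have finite total length, so the maps $h^{-k}$ have uniformly bounded distortion on $J$ and $\sum_k\max_J(h^{-k})'<\infty$. As $\Omega(u+k,v)=\Omega(u,h^{-k}(v))\,(h^{-k})'(v)$, the function $\max_{v\in J}\Omega(u,v)$ is integrable on $[0,\infty[$. By Cauchy--Schwarz, the numbers $\varepsilon_j=L([j,\infty[\times J)$ are finite and tend to $0$.

For $n>m$, take $R=[0,n]\times[0,h^m(1)]$ and $z_j=(j,1)$. Let $c=d(z_0,\sigma z_0)>0$. Then $\Delta_R(z_0)\ge d(z_0,\sigma^mz_0)\ge cm$. On the other hand, cutting $[1,h^m(1)]$ into the intervals $h^i(J)$ gives
$$\Delta_R(z_m)\le L([0,m]\times[0,1])+\varepsilon_1+\dots+\varepsilon_m=o(m),$$
uniformly in $n$. Fix $m$ such that this bound is less than $cm$. Lemma \ref{lem_vallee} then yields, for all $n>m$,
$$L([0,n]\times[0,1])=\Delta_R(z_n)\le\Delta_R(z_m)<cm .$$

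Now join $(0,0)$ to $(n,1)$ through the points $\sigma^j(0,js_n/n)$, $0\le j\le n$. Since $h\ge\id$ on $[0,1]$, \eqref{eq_racine} shows that each step has length at least $C^{-1}\sqrt{s_n/n}$. Hence $ns_n$ is bounded. But $h(v)=v+o(v^2)$ would imply $1/s_{j+1}-1/s_j\to0$, and so $ns_n\to\infty$. This proves Step 1. In particular, finite endpoints of components are isolated fixed points.

\emph{Step 2: two components of the same sign are neither adjacent nor separated by a single component of the other sign.} Otherwise we may assume that there are $v_1<\beta\le\alpha<v_2$, with $\alpha$ and $\beta$ fixed, $h>\id$ on $[v_1,\beta[\,\cup\,]\alpha,v_2]$ and $h\le\id$ on $[\beta,\alpha]$. Take $R=[-m,m]\times[v_1,v_2]$ and $z_j=(j,\beta)$. For some $c>0$,
$$\Delta_R(z_m)\ge d\big((0,v_1),\sigma^m(0,v_1)\big)\ge cm,\qquad
\Delta_R(z_{-m})\ge d\big(\sigma^{-m}(0,v_2),(0,v_2)\big)\ge cm,$$
while
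$$\Delta_R(z_0)\le L([-m,0]\times[v_1,\beta])+L([0,m]\times[\beta,\alpha])+L([0,m]\times[\alpha,v_2]).$$
The first and third terms are $o(m)$, as in \eqref{eq_petit}. A longest curve for the second term passes through points $\sigma^j(0,x_j)$ with $x_j\in[\beta,\alpha]$ and $x_j\le h(x_{j+1})\le x_{j+1}$. Its length is at most $C\sum\sqrt{x_{j+1}-x_j}\le C\sqrt{m(\alpha-\beta)}$. Thus $\Delta_R(z_0)=o(m)$, contrary to Lemma \ref{lem_vallee}.

By the two steps, $h-\id$ changes sign at each finite endpoint of a component, and so has a simple zero there. No component is bounded, since its two neighbors would contradict Step 2. There is therefore exactly one fixed point.
\end{proof}

We return to a metric $g$ on $\T$ without conjugate points, and apply Proposition \ref{prop_hyperbolique} to the planes of Lemma \ref{lem_plan}.

Assume first that $\F$ and $\F'$ have closed leaves that are homotopic up to orientation. All closed leaves are then disjoint, and for each of them $U$ is bounded by closed leaves of the other foliation. The leaves crossing $\partial U$ are not closed, so $h\ne\id$. Hence each closed leaf is hyperbolic and is the only one in its annulus $U$. As the union of the closed leaves is compact, they are finite in number. So $g$ is alternating.

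In the remaining case, $U=Z$ for any closed leaf. The map $h$ then has infinitely many fixed points, so $h=\id$. Each foliation thus has either no closed leaf or only closed leaves. The next two lemmas treat these two cases and complete the proof of Theorem \ref{theo_main}.

\begin{lem}
An alternating metric without conjugate points is balanced.
\end{lem}

\begin{proof}
Write $g=\pm\Omega\,dxdy$ in a chart of Lemma \ref{lem_carte}. In this proof $L$ and $\Delta$ refer to the curves along which $x$ is non decreasing and $y$ is non increasing. For $|x|,|y|\le\frac12$, set
$$A_0(x)=L([x,1]\times[1,\infty[),\qquad A_1(y)=L([1,\infty[\times[y,1]).$$
We claim that these functions are finite, decreasing and bi-Lipschitz. By symmetry it is enough to consider $A_1$.

From $\Omega(x,y)=(\lambda_0\lambda_1)^k\,\Omega(\lambda_0^kx,\lambda_1^ky)$ we get $\Omega\le C(\lambda_0\lambda_1)^k$ and $|\partial_y\log\Omega|\le C$ on $[\lambda_0^{-k},\lambda_0^{-k-1}]\times[-1,1]$, for all $k\ge0$. The first bound shows that $\max_{|y|\le1}\Omega(x,y)$ is integrable on $[1,\infty[$, so $A_1$ is finite.

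Let $\xi(y)=(1-e^{C(1-y)})/C$, so that $\xi(1)=0$ and $\xi'=1+C|\xi|$ on $[-1,1]$. The Lie derivative of $g$ along $\xi\partial_y$ is $(\xi'+\xi\,\partial_y\log\Omega)\,g$. On $[1,\infty[\times[-1,1]$ this factor lies between $1$ and a constant $C'$. For $s\geq 0$, the flow $\phi_s$ of $\xi\partial_y$ maps the rectangle defining $A_1(y)$ onto the one defining $A_1(\phi_s(y))$. As long as $\phi_s(y)\geq -\frac12$, we obtain
$$e^{s/2}\le A_1(\phi_s(y))/A_1(y)\le e^{C's/2}.$$
Since $\xi<0$ on $[-\frac12,\frac12]$, the claim follows.

Fix $y=-\frac12$ and a small $x>0$. The rectangles $R_n=[x,n]\times[y,n]$ lie in the half plane $\{x>0\}$. After reflecting $y$, Lemma \ref{lem_vallee} applies in them to the points $z_k=\sigma^{-k}(1,1)$, $k\ge0$, for $n$ large. By invariance,
$$D_k:=\lim_{n\to\infty}\Delta_{R_n}(z_k)=A_0(\lambda_0^kx)+A_1(\lambda_1^ky).$$
Thus $D_k\ge\min(D_0,D_j)$ for $j>k$. As $j\to\infty$, $D_j$ tends to $D_\infty=A_0(0)+A_1(0)$. If $x$ is small enough, then $D_0>D_\infty$, and therefore $D_k\ge D_\infty$ for all $k$. The claim now gives positive constants $c_0,c_1$ such that
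$$0\le D_k-D_\infty\le-c_0\lambda_0^k+c_1\lambda_1^k\qquad\text{for all }k.$$
Hence $\lambda_0\le\lambda_1$. Exchanging $x$ and $y$ gives the reverse inequality.
\end{proof}

\begin{lem}
If $g$ has no conjugate points, and each lightlike foliation has either no closed leaf or only closed leaves, then $g$ is flat.
\end{lem}

\begin{proof}
We adapt Hopf's integration \cite{Hopf} to the non compact bundle $\mathcal P\simeq\T\times\R$ of frames $(e^sE,e^{-s}E')$. Write $\nabla E=\omega\otimes E$, so that $\operatorname{div}E=\omega(E)$ and $\operatorname{div}E'=-\omega(E')$. The horizontal lifts of the two vectors of the frame are
$$X=e^s(E-\omega(E)\partial_s),\qquad Y=e^{-s}(E'-\omega(E')\partial_s).$$
They preserve the measure $d\mathrm{vol}_g\,ds$. Neither they nor the measure depend on the scaling of $E$. The orbits of $X\pm Y$ project to geodesics with $g(\dot\gamma,\dot\gamma)=\pm2$.

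As there are no conjugate points, Hopf's construction gives measurable, locally bounded functions $r_\pm$ on $\mathcal P$, smooth along the orbits, such that
$$(X\pm Y)r_\pm+r_\pm^2\pm2K=0 .$$
(Take the limit of the logarithmic derivative of a normal Jacobi field whose zero tends to the end of the maximal geodesic. Completeness is not needed.) For $\chi\in C^\infty_c(\mathcal P)$, the integral of $(X\pm Y)(\chi^2r_\pm)$ vanishes. When we add the two resulting identities, the curvature cancels:
\begin{equation}\label{eq_hopf}
\sum_\pm\int\big((X\pm Y)\chi-r_\pm\chi\big)^2=2\,\mathcal E(\chi),\qquad\text{where }\ \mathcal E(\chi)=\int(X\chi)^2+(Y\chi)^2 .
\end{equation}
It suffices to find, for each compact subset of $\mathcal P$, functions $\chi$ equal to $1$ near it with $\mathcal E(\chi)$ arbitrarily small. Indeed \eqref{eq_hopf} then gives $r_\pm=0$ almost everywhere, and so $K=0$.

The foliation $\F$ is the suspension of a diffeomorphism of the circle that is periodic or has irrational rotation number \cite{HH}. We scale $E$ so that its flow $\psi_t$ covers the unit speed rotation under a fibration $\T\to\R/\Z$. Let $E_0$ be the projection of $E'$ to the fibers along $E$. Then
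$$d\psi_t(E_0)=J_tE_0,\qquad J_t=\exp\int_0^t\omega(E)\circ\psi_{t'}\,dt' .$$
There are infinitely many integers $q>0$ for which $|\log J_q|$ is bounded by a fixed constant. This is obvious in the periodic case. In the other case it is Denjoy's inequality, valid for the denominators of the convergents of the rotation number \cite[Ch.~VI]{Her}. Along these integers, $S=\int_0^qJ_t\,dt$ tends uniformly to infinity. The function $\Lambda=e^{-s}S$ on $\mathcal P$ is the affine length of $q$ turns of a lightlike geodesic (compare \cite{CR}).

We have $ES=J_q-1-\omega(E)S$. Moreover $|E_0J_t|\le CJ_t\int_0^tJ_{t'}dt'$, so $|E_0S|\le CS^2$. Hence $|E'S|\le C'S^2$, with constants independent of $q$. It follows that
$$X\log\Lambda=\frac{J_q-1}{\Lambda}\qquad\text{and}\qquad Y\log\Lambda=\Lambda\Big(\frac{E'S}{S^2}+\frac{\omega(E')}{S}\Big)$$
are bounded independently of $q$ on the set $\{0\le\log\Lambda\le1\}$. The measure of this set is the area of $\T$.

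Let $\chi_0$ be smooth, equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$. The functions $\chi_0(\log\Lambda)$ vanish for large $s$ and have bounded energy $\mathcal E$. The regions where they pass from $1$ to $0$ escape to $s=+\infty$ as $q$ grows. The average of $k$ of them with disjoint such regions has energy $O(1/k)$. Multiplying it by the analogous function given by $\F'$ at the end $s=-\infty$, we obtain the required $\chi$.
\end{proof}

\begin{rema}
Any time-orientable metric on $\T$ can be approximated by metrics that are neither flat nor balanced, and having conjugate points is an open condition on a surface. Time-orientable metrics without conjugate points are therefore nowhere dense. In particular, the stability found in \cite{Meh} among suitable metrics with a Killing field cannot hold among all metrics.
\end{rema}

\end{document}
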